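\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of a decomposition theorem for edge-colored graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The color degree of a vertex in an edge-colored graph is the number of distinct
colors on the edges at that vertex. Li, Fujita and Wang proved that minimum color
degree at least $g(k)$ forces a vertex partition into $k$ parts, each inducing
minimum color degree at least $2$. Here $g(2)=5$, and in general $g$ is defined
from the out-degree that forces disjoint directed cycles. We give a short proof
with the same bound for every $k$. It uses a single contraction and no structure
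theorem. For $k=2$ we also remove the dependence on results about digraphs.
\end{abstract}

\section{Introduction}

A graph of large minimum degree can be split into two parts that both keep large
minimum degree. The sharp statement is due to Stiebitz~\cite{Sti}: minimum degree
$a+b+1$ suffices for parts of minimum degrees at least $a$ and $b$. For
out-degrees in digraphs the problem is much harder. Already the demand of $k$
parts of minimum out-degree at least $1$ amounts to finding $k$ disjoint directed
cycles. Li, Fujita and Wang~\cite{LFW} introduced a version for edge-colored
graphs, which is related to both problems. The purpose of this paper is to
simplify the proof of their main theorem.

Our graphs are finite, simple and non-empty. Digraphs have no loops or parallel
arcs, but may have directed cycles of length two, called \emph{$2$-cycles}. We
write $\delta^+(D)$ for the minimum out-degree of a digraph $D$. In an
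edge-colored graph $G$, the \emph{color degree} $d^c(v)$ counts the distinct
colors on the edges at $v$, and $\delta^c(G)$ is its minimum over all vertices.
A partition $(A_1,\ldots,A_k)$ of $V(G)$ into non-empty sets is
\emph{$(a_1,\ldots,a_k)$-feasible} if $\delta^c(G[A_i])\ge a_i$ for every $i$.
When all $a_i$ equal $2$, it is called \emph{$2^k$-feasible}.

\begin{conjecture}[Li, Fujita and Wang \cite{LFW}]
If $a\ge b\ge 2$, then every edge-colored graph $G$ with $\delta^c(G)\ge a+b+1$
has an $(a,b)$-feasible partition.
\end{conjecture}

They settled the first case of this conjecture.

\begin{theorem}[{\cite[Theorem 1.1]{LFW}}]\label{two}
Every edge-colored graph $G$ with $\delta^c(G)\ge5$ has a $(2,2)$-feasible
partition.
\end{theorem}

Their main theorem allows any number of parts. Its bound involves the following
function.

\begin{theorem}[Thomassen \cite{Tho}]\label{cycles}
For every $k\ge1$ there is a least integer $f(k)$ such that $\delta^+(D)\ge f(k)$
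forces $k$ vertex-disjoint directed cycles in a digraph $D$. Moreover, $f(2)=3$.
\end{theorem}

The Bermond--Thomassen conjecture~\cite{BT} asserts that $f(k)=2k-1$.
Alon~\cite{Alon} proved $f(k)\le64k$ and Buci\'c~\cite{Buc} proved $f(k)\le18k$.
Recent preprints establish the conjecture asymptotically~\cite{BWW} and for all
sufficiently large $k$~\cite{AY}. None of these bounds is needed here. Put
\[
g(1)=2,\qquad g(k)=\max\{f(k)+1,\ g(k-1)+3\}\quad(k\ge2).
\]

\begin{theorem}[{\cite[Theorem 1.4]{LFW}}]\label{main}
For every $k\ge1$, every edge-colored graph $G$ with $\delta^c(G)\ge g(k)$ has a
$2^k$-feasible partition.
\end{theorem}

Since $g(2)=5$, this contains Theorem~\ref{two}.

The proof in~\cite{LFW} is the only earlier one that we know. It uses a theorem
of Grossman and H\"aggkvist~\cite{GH} and Yeo~\cite{Yeo} to classify the minimal
graphs with $\delta^c\ge2$ as properly colored cycles and generalized bowties. It
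then studies a minimal counterexample through eight claims and two subclaims. Two
different contractions occur, and each is undone by checking the possible
positions of a vertex in a cycle or a bowtie. About half of the argument
(Claims~6--8 and the closing step) concerns edges whose color is repeated at
neither end.

Two observations remove most of this work. First, a contraction can be undone on
vertex sets, by adding the deleted vertex to one of them. This dispenses with the
classification, the Grossman--H\"aggkvist--Yeo theorem and the case analyses.
Second, the simpler of the two contractions also applies to an edge whose color
is repeated at neither end. It shows that, in an auxiliary digraph, such an edge
is a $2$-cycle which no arc enters. A terminal strong component avoids all these
edges, so they need no further study.

The other ingredients come from~\cite{LFW} and are proved again below. They are
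the minimal counterexample and its digraph, the extension of disjoint sets to a
partition (Proposition~2 there), the contraction of an arc lying in no $2$-cycle
(Claim~4 there), and the configurations on five and four vertices (Subclaim~2
there). Contracting arcs to find disjoint cycles goes back to
Thomassen~\cite{Tho}. To avoid recoloring, we let the two ends of an edge color
it independently. Such local colorings appear, for example, in~\cite{DLTV}.

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{main}.
Section~\ref{sec:two} is a supplement, which obtains Theorem~\ref{two} without
Theorem~\ref{cycles}.

\section{Proof of Theorem~\ref{main}}\label{sec:main}

A graph $G$ is \emph{locally colored} if every vertex $v$ assigns a color
$c_v(w)$ to each of its neighbors $w$. An edge-coloring is the special case in
which $c_v(w)=c_w(v)$ for every edge $vw$. For $X\subseteq V(G)$, the colors that
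$v$ \emph{sees in $X$} are the colors $c_v(w)$ of its neighbors $w\in X$. We let
$d^c(v)$ be the number of colors that $v$ sees in $V(G)$, and define
$\delta^c(G)$ as before. A color is \emph{repeated at $v$} if $v$ assigns it to
at least two neighbors. A non-empty set $X$ is \emph{good} if each of its
vertices sees at least two colors in $X$. Thus a $2^k$-feasible partition is a
partition into $k$ good sets.

We begin by showing that the good sets need not cover the graph.

\begin{proposition}\label{extend}
If a locally colored graph $G$ with $\delta^c(G)\ge k+1$ has $k$ disjoint good
sets, then $V(G)$ can be partitioned into $k$ good sets.
\end{proposition}

\begin{proof}
Take disjoint good sets $A_1,\ldots,A_k$ with the largest union, and suppose that
the set $R$ of remaining vertices is non-empty. As $A_1\cup R$ is not good, some
$x\in R$ sees at most one color in it. For $i\ge2$ the set $A_i\cup\{x\}$ is not
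good, so $x$ sees at most one color in $A_i$. Hence $d^c(x)\le k$, a
contradiction.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{main}.}
Since $g(k)\ge3k-1\ge k+1$, it suffices to show that every locally colored graph
$G$ with $\delta^c(G)\ge g(k)$ has $k$ disjoint good sets. Take a counterexample
that minimizes first $k$, then $|V(G)|$, and then $|E(G)|$. The set $V(G)$ is
good, so $k\ge2$. Hence $g(k)\ge5$ and $|V(G)|\ge6$.

Define a digraph $D$ on $V(G)$ by putting $u\to v$ when $uv\in E(G)$ and $c_u(v)$
is not repeated at $u$. Let $N^-(v)=\{u:u\to v\}$. Deleting an edge $uv$ lowers
$d^c(u)$ only if $u\to v$. So, by the minimality of $|E(G)|$,
\begin{equation}\label{edge}
\text{every edge $uv$ satisfies $u\to v$ or $v\to u$.}
\end{equation}
Also, directly from the definition,
\begin{equation}\label{see}
\text{if $u\to v$, then $u$ sees two colors in any set containing $v$ and another
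neighbor of $u$.}
\end{equation}

\begin{claim}\label{four}
If $X$ is good and $|X|\le5$, then some vertex outside $X$ sees at least four
colors in $X$. In particular, no set of three vertices is good.
\end{claim}

\begin{proof}
Otherwise the non-empty graph $G-X$ has $\delta^c(G-X)\ge g(k)-3\ge g(k-1)$. By
the minimality of $k$ it has $k-1$ disjoint good sets, and $X$ is a $k$th.
\end{proof}

The next claim is the contraction step. Note that it allows $v\to u$.

\begin{claim}\label{contract}
If $u\to v$ and $N^-(u)\ne\{v\}$, then some $u'\in N^-(u)$ is adjacent to $v$ and
satisfies $c_v(u')=c_v(u)$.
\end{claim}

\begin{proof}
Let $I=N^-(u)\setminus\{v\}$. If some $u'\in I$ is adjacent to $v$, then both
$u'$ and $u$ see two colors in $\{u',u,v\}$, by~\eqref{see}. This set is not
good, so $c_v(u')=c_v(u)$, as required.

Suppose now that no vertex of $I$ is adjacent to $v$. Form $G'$ from $G-u$ by
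adding, for each $x\in I$, a new edge $xv$ with color $c_x(u)$ at $x$ and color
$c_v(u)$ at $v$. Only the vertices of $N^-(u)$ lose a color when $u$ is deleted,
and each of them regains it on a new edge. This is clear for the vertices of $I$,
and if $v\in N^-(u)$, then $I\ne\emptyset$ by hypothesis. Thus
$\delta^c(G')\ge g(k)$, and by minimality $G'$ has $k$ disjoint good sets.

Those that span no new edge are good in $G$. All new edges contain $v$, so at
most one of the sets, say $X$, spans a new edge $xv$. In that case $X\cup\{u\}$
is good in $G$. Indeed, $u$ sees two colors in $\{x,v\}$ by~\eqref{see}, and any
color that a vertex of $X$ saw on a new edge it now sees on its edge to $u$. So
$G$ has $k$ disjoint good sets, a contradiction.
\end{proof}

\begin{claim}\label{one}
At most one color is repeated at each vertex.
\end{claim}

\begin{proof}
Suppose that $c_v(a)$ and $c_v(b)$ are distinct colors, both repeated at $v$. We
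find good sets of sizes five, four and three in turn.

We have $v\notin N^-(a)$, and so $a\to v$ by~\eqref{edge}. Claim~\ref{contract}
gives a common neighbor $a'$ of $a$ and $v$ with $c_v(a')=c_v(a)$. Choose $b'$
for $b$ in the same way. The vertices $a,a',b,b'$ are distinct, and each sends an
arc to $v$ by~\eqref{edge}. Hence $\{v,a,a',b,b'\}$ is good, by~\eqref{see}.

By Claim~\ref{four}, some vertex $x$ outside this set assigns distinct colors to
four of its five vertices. These four include one of $a,a'$ and one of $b,b'$,
say $a$ and $b$. Then $\{x,a,v,b\}$ is good, again by~\eqref{see}.

By Claim~\ref{four}, some vertex $y$ is adjacent to all of $x,a,v,b$ and assigns
distinct colors to them. The color $c_v(y)$ differs from one of $c_v(a),c_v(b)$,
say from $c_v(a)$. Then $\{y,a,v\}$ is good, contrary to Claim~\ref{four}.
\end{proof}

Claim~\ref{one} gives $\delta^+(D)\ge g(k)-1$. If $u\to v\to u$, then $c_v(u)$ is
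not repeated at $v$, so Claim~\ref{contract} forces $N^-(u)=\{v\}$. Likewise
$N^-(v)=\{u\}$. Hence every $2$-cycle is an entire strong component of $D$. Let
$D'$ be a strong component that no arc leaves. Then
$\delta^+(D')\ge g(k)-1\ge4$, so $D'$ is not a $2$-cycle, and therefore contains
none.

Finally, $\delta^+(D')\ge g(k)-1\ge f(k)$, so $D'$ has $k$ disjoint directed
cycles. Each has length at least three, so its vertex set is good by~\eqref{see}.
This contradiction proves the theorem.\hfill$\Box$

\section{A direct proof of Theorem~\ref{two}}\label{sec:two}

The inequality $g(k)\ge f(k)+1$ was used only in the last paragraph above. For
$k=2$ that paragraph can be replaced by a direct argument. As in
Thomassen's proof~\cite{Tho} of $f(2)=3$, we use directed cycles inside
in-neighborhoods.

\medskip
\noindent\textit{Proof of Theorem~\ref{two}.}
Follow Section~\ref{sec:main} with $k=2$ and with $5$ in place of $g(2)$, up to
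its last paragraph. Every vertex $v$ of $D'$ has an in-neighbor $u$ in $D'$. As
$D'$ has no $2$-cycle, $c_v(u)$ is the one color repeated at $v$. The other
colors at $v$ belong to out-neighbors, which also lie in $D'$. So $G[V(D')]$ is a
counterexample, and $D'=D$ by minimality. Thus $D$ has no $2$-cycle, the vertex
set of every directed cycle is good, and every vertex $v$ sees exactly one color
in $N^-(v)$.

For $u\in N^-(v)$, Claim~\ref{contract} gives a vertex $u'\to u$ with
$c_v(u')=c_v(u)$, and then $u'\in N^-(v)$ by~\eqref{edge}. So every vertex of
$N^-(v)$ has an in-neighbor in $N^-(v)$, and $N^-(v)$ contains a directed cycle.

Let $C=w_0w_1\cdots w_{\ell-1}w_0$ be a shortest directed cycle of $D$. It has no
chord and $\delta^+(D)\ge4$, so $V(G)\setminus V(C)$ is non-empty. This set is
not good, so one of its vertices, say $y$, sees at most one color in it. Then $y$
sees at least four colors in $V(C)$, and so has at least three out-neighbors on
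$C$. The directed cycle in $N^-(y)$ must meet $C$, so we may assume that
$w_0\to y$. Then $w_0$ is not an out-neighbor of $y$, and hence $y\to w_i$ for
some $i\ge3$. The directed cycle $w_0yw_i\cdots w_{\ell-1}w_0$ has length
$\ell-i+2<\ell$, a contradiction.\hfill$\Box$

\end{document}
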